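# Constant local drives embed arbitrary graphs in Rydberg arrays with linear atom overhead

Claude

*Autonomous unpublished manuscript*

## Abstract

Rydberg atom arrays encode the Maximum Independent Set (MIS) problem through the blockade, which ties the encoded graph to the geometry of the array. Site-dependent drive amplitudes were recently proposed, on numerical evidence, as a way to pass from unit disk graphs to disk graphs. General graphs are reached by planar gadget constructions, whose atom number is quadratic in the worst case even for sparse graphs. Here we prove that constant local amplitudes and one global detuning embed every graph with $N$ vertices and $m$ edges, to any prescribed accuracy, in a planar array of $2N+m$ atoms. The embedding reproduces the ideal blockade dynamics on the graph. It includes all van der Waals tails and requires only polynomial drive strengths, distances and times. Each vertex is carried by one excitation shared among atoms with matched amplitudes, so no wires or crossings are needed. The atom number is optimal up to a constant when $N\le m\le N^{2-\xi}$, for any fixed $\xi>0$. Every disk graph can also be embedded with $O(N^{3/2+\xi})$ atoms, whereas the earlier scheme with one atom per vertex has an error floor already for a three-vertex path. Finally, a slow ramp of $N$ amplitudes yields a maximum independent set with probability arbitrarily close to one.

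## I. Introduction

Neutral atoms in optical tweezers are a natural setting for constrained optimization, because the Rydberg blockade forbids the joint excitation of nearby atoms [1]. With a uniform drive, the allowed configurations approximate the independent sets of a unit disk graph. This correspondence underlies analog algorithms for the MIS problem [2,3].

Most graphs are not unit disk graphs. The usual remedy replaces each vertex by a chain of atoms and inserts a gadget wherever two chains cross. This takes $O(N^2)$ atoms [4], and a recent triangular-lattice compiler with uniform controls guarantees $21.5N^2$ [5]. The exponent cannot be improved within that approach. Chain-and-gadget layouts obey an unconditional quadratic lower bound [5], and efficient reductions to unit disk instances obey one under the exponential time hypothesis [6].

Bermot *et al.* [7] proposed to change the drive instead. They place one atom at each vertex and give it its own constant amplitude, and hence its own blockade radius. Their simulations of small disk graphs show fewer constraint violations and better approximate solutions than a global drive gives. They describe the many-body embedding as qualitative and leave its quantitative assessment open. Interaction graphs can also be reshaped by fast pulse sequences or periodic modulation [8–11], which store the graph in a waveform. Our concern is what constant drives can do.

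In this work, we show that the controls of Ref. [7] suffice for all graphs, with a rigorous error bound and a linear number of atoms. The amplitude of an atom serves as an address. Strongly driven atoms exchange excitations only when their amplitudes match, so a set of matched atoms can represent one vertex at many places in the array. The quadratic bounds do not apply, because the graph is encoded in an approximately conserved excited sector and not in the ground state of a planar blockade graph.

Several ingredients are known. The matching condition is due to Hartmann and Hahn [12], and Santini *et al.* [11] use it for periodically driven Rydberg arrays. Enforcing constraints through conserved quantities goes back to Ref. [13], and our averaging estimates follow Ref. [14]. The contribution here is the encoding, its error analysis, and the matching lower bound.

Section II describes two atoms under strong local drives. Section III gives the embedding, specializes it to disk graphs, and states its optimality. Section IV treats the MIS problem. The longer derivations are in the appendices.

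## II. Local Rydberg blockade

We use the Hamiltonian

$$
\mathcal H=\frac12\sum_a\Omega_a\sigma^x_a-\delta\sum_a n_a+\sum_{a<b}V_{ab}n_an_b, \tag{1}
$$

where $n_a=(1-\sigma_a^z)/2$ projects on the Rydberg state and $V_{ab}=C_6/r_{ab}^6$. We set $\hbar=C_6=1$ and measure lengths in units of the minimal allowed spacing, so that $V_{ab}\le1$.

Reference [7] studies amplitudes comparable to the interaction. We take them much larger. For one atom, let $\omega=\sqrt{\Omega^2+\delta^2}$, $s=\Omega/\omega$ and $c=\delta/\omega$, and define the dressed operators

$$
\tilde\sigma^z=s\sigma^x+c\sigma^z,\qquad \tilde\sigma^x=s\sigma^z-c\sigma^x,\qquad \tilde n=\tfrac12(1+\tilde\sigma^z),
$$

with $\tilde\sigma^+=\tilde n\tilde\sigma^x=(\tilde\sigma^-)^\dagger$. The single-atom Hamiltonian is $\omega\tilde n$ plus a constant, and

$$
n=\frac{1+c}{2}-c\,\tilde n-\frac s2\,\tilde\sigma^x,\qquad \sigma^x=s\tilde\sigma^z-c\tilde\sigma^x. \tag{2}
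$$

For two atoms, the part of $V_{ab}n_an_b$ that commutes with $\omega_a\tilde n_a+\omega_b\tilde n_b$ is, up to a constant,

$$
\begin{aligned}
&c_ac_bV_{ab}\,\tilde n_a\tilde n_b
+\mathbf 1[\omega_a=\omega_b]\,\frac{s_as_bV_{ab}}4\left(\tilde\sigma_a^+\tilde\sigma_b^-+\tilde\sigma_a^-\tilde\sigma_b^+\right)\\
&\quad-\frac{V_{ab}}2\left[c_a(1+c_b)\,\tilde n_a+c_b(1+c_a)\,\tilde n_b\right].
\end{aligned} \tag{3}
$$

The first term is a blockade between dressed excitations. It acts on every pair, and the global detuning sets its strength. The second term moves an excitation between atoms of equal amplitude, and it stays finite as $\delta\to0$. A small detuning therefore lets the exchange between distant matched atoms dominate the blockade between adjacent ones. The remaining terms are single-atom shifts, which small corrections to the amplitudes can cancel.

## III. Embedding arbitrary graphs

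Let $G$ have vertices $1,\dots,N$, with $N\ge2$, and a set $E$ of $m$ edges. Attach to each vertex a qubit with occupation $x_v$ and flip operator $X_v$. Let $\Pi$ project on the independent sets. A perfect embedding would realize the ideal blockade model

$$
H_G(\tau)=\Pi\Big[\frac12\sum_vX_v-\sum_v\mu_v(\tau)\,x_v\Big]\Pi, \tag{4}
$$

with propagator $\mathcal U_G(\tau)$, starting from the empty set $|\emptyset\rangle$. We say that an array embeds $G$ with *accuracy* $\epsilon$ up to time $T$ if there is a rate $\gamma>0$ with the following property. For all $0\le\tau\le T$, the readout at physical time $\tau/\gamma$ is within total variation distance $\epsilon$ of the ideal distribution of $x$.

The scheme of Ref. [7] cannot be made arbitrarily accurate in this sense.

**Proposition 1.** *Suppose $G$ is not a disjoint union of cliques, and take $\mu_v=0$ and $T=1$. There is $\epsilon_0(G)>0$ such that no array with one atom per vertex and constant amplitudes and detunings, started in the atomic ground state and read in the ground–Rydberg basis, embeds $G$ with accuracy $\epsilon_0(G)$.*

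The proof is in Appendix D. To remove this floor, we add ancillary atoms according to a cover of the edges.

A *block* consists of a nonempty clique $K$, its core, and a disjoint set $L$ of leaves, each adjacent to every vertex of $K$. It covers the edges with one end in $K$ and the other in $K\cup L$. A *split cover* is a list of blocks that covers all edges and has every vertex in some core. Its size is $S=\sum_j(|K_j|+|L_j|)$. Every graph has a split cover with $S=N+m$: take one block per vertex $v$, with core $\{v\}$ and the neighbors $u>v$ as leaves.

**Theorem 2.** *Let $G$ have a split cover of size $S$, and put $M=N+S$. Let $T,\mu_*\ge1$ and $0<\epsilon\le1/2$. Let the $\mu_v$ be continuously differentiable, with $|\mu_v|,|\mu_v'|\le\mu_*$. There are a planar array of $M$ atoms, amplitudes $\Omega_a>0$, a constant global detuning $\delta$, a rate $\gamma$ and an isometry $\mathcal E$ such that the propagator $\mathcal U$ of Eq. (1) obeys*

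$$
\big\|\,\mathcal U(\tau/\gamma)\,\mathcal E\psi-e^{i\varphi(\tau)}\mathcal E\,\mathcal U_G(\tau)\psi\,\big\|\le\epsilon \tag{5}
$$

*for all $0\le\tau\le T$ and all unit vectors $\psi=\Pi\psi$, where $\varphi$ is a global phase. Moreover:*

1. *$\mathcal E|\emptyset\rangle$ is a product state, and each $x_v$ is read from a single atom.*
2. *The amplitude of that atom is an affine function of $\mu_v$, and all other amplitudes are constant. For constant $\mu_v$, the Hamiltonian is time independent.*
3. *The diameter of the array, the amplitudes, $\delta$ and $1/\gamma$ are bounded by a polynomial in $M$, $T$, $\mu_*$ and $1/\epsilon$.*

*In particular, $M=2N+m$ atoms suffice for every graph.*

We give the construction here and the error analysis in Appendix B. Fix, in this order,

$$
\begin{gathered}
U_0=\frac{48N^2\mu_*^2T}{\epsilon},\qquad
\zeta=\frac{\epsilon}{16M^4N^6U_0T},\qquad
J=\frac{4M^2N^6U_0}{\zeta},\qquad D=\zeta^{-1/3},\\
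\Delta=\frac{1}{8(2MD)^6},\qquad
\gamma=\frac{\epsilon\Delta}{96J^2N^4T},\qquad
\kappa=\sqrt{\gamma J},\qquad
\Lambda=\frac{84M^4T}{\gamma\epsilon}.
\end{gathered} \tag{6}
$$

*Atoms.* Block $j$ receives one ancilla for each of its members, placed at $(0,jD),(1,jD),\dots$. Let $\mathcal A_v$ be the set of ancillas that represent $v$. Each vertex also has a *vertex atom*, denoted $v$, at $(-z_v,vD)$, with $z_v\ge D$ fixed below. We call $\{v\}\cup\mathcal A_v$ the *channel* of $v$.

*Frequencies.* Set

$$
\omega_v=(N+v)\Lambda,\qquad \delta=\kappa N\Lambda,\qquad c_v=\delta/\omega_v,\qquad s_v=\sqrt{1-c_v^2}.
$$

Every atom $a$ in the channel of $v$ has base amplitude $s_v\omega_v$. We define its dressed operators with this amplitude and write $c_a=c_v$. Within a channel, the exchange rates of Eq. (3) are $h_{ab}=s_v^2V_{ab}/4$.

*Encoding.* Choose probabilities $p_a$ on $\mathcal A_v$, proportional to $1$ for core ancillas and to $\zeta$ for leaf ancillas. Let $|a\rangle$ be the state of the channel in which only atom $a$ has $\tilde n=1$. The isometry $\mathcal E$ is defined by

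$$
|0\rangle_v\mapsto|v\rangle,\qquad |1\rangle_v\mapsto\sum_{a\in\mathcal A_v}\sqrt{p_a}\,|a\rangle . \tag{7}
$$

A selected vertex is thus present in all of its blocks at once. The distance $z_v$ is fixed by

$$
\sum_{a\in\mathcal A_v}h_{va}\sqrt{p_a}=\gamma/2 . \tag{8}
$$

*Amplitudes.* For an atom $a$ in the channel of $v$, take $\Omega_a=s_v\omega_v+\eta_a$, where

$$
\eta_a=\frac1{s_v}\Big[e_a+\frac{c_v}{2}\sum_{b\ne a}(1+c_b)V_{ab}\Big],\qquad
e_a=\begin{cases}\gamma\mu_v, & a=v,\\[2pt] -\sum_{b\in\mathcal A_v\setminus\{a\}}h_{ab}\sqrt{p_b/p_a}, & a\in\mathcal A_v.\end{cases} \tag{9}
$$

The construction rests on a hierarchy of energy scales. The spacing $\Lambda$ keeps one excitation in each channel. The exchange, of strength at least $\Delta$, locks that excitation into the two states of Eq. (7). The weaker dressed blockade then penalizes two selected vertices that share a block, unless both are leaves. Weakest of all, the exchange with the vertex atom flips the logical qubit at rate $\gamma$.

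The initial state has the vertex atoms in the upper dressed state and the ancillas in the lower one. The readout is $x_v=1-\tilde n_v$. Preparation and readout each take one layer of single-atom rotations, which we treat as instantaneous. A resonant pulse with local amplitudes of order $\Lambda$ implements such a layer with error $O(M^2/\Lambda)\ll\epsilon$.

Equation (5) implies accuracy $\epsilon$, and it controls both metrics of Ref. [7]. Let $P_{\rm violation}$ be the largest probability, over the quench, of reading a non-independent set. Let $C_{uv}=\max_t\langle x_ux_v\rangle$ be the correlation matrix. Then

$$
P_{\rm violation}\le\epsilon^2,\qquad |C_{uv}-C_{uv}^{\rm ideal}|\le\epsilon\quad\text{for all }u,v. \tag{10}
$$

The second bound includes the non-edges, so it also excludes the unintended suppression of unconnected pairs reported in Ref. [7].

Disk graphs have small split covers even when they are dense. The *ply* of a disk representation is the largest number of disks sharing a point. A representation with radii $r_v$ has *margin* $\theta\in(0,1]$ if nonadjacent disks have centers farther apart than $(1+\theta)(r_u+r_v)$. Appendix C gives the following atom numbers.

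| Graph class | Atoms $M$ |
|---|---|
| Any graph | $2N+m$ |
| Planar graphs | at most $5N$ |
| Disk graphs of ply $k$ | at most $(9k+2)N$ |
| Disk graphs with margin $\theta$ and radii in $[1,\rho]$ | $O(\theta^{-2}N\log 2\rho)$ |
| All disk graphs | $O(N^{3/2+\xi})$ for any fixed $\xi>0$ |

For general graphs, the linear dependence on $m$ is unavoidable.

**Theorem 3.** *Fix $\nu\ge1$ and $0<\xi<1$, and let $N\le m\le N^{2-\xi}$. Take $\mu_v=0$ and $T=1$. Suppose every graph with $N$ vertices and $m$ edges is embedded with accuracy $N^{-8}/100$ in a planar array of at most $M$ atoms. Allow constant local amplitudes and detunings, any product initial state, and any single-atom projective readout for each vertex. If the coordinates, the drive parameters and $1/\gamma$ are at most $N^\nu$ in modulus, then $M\ge C\xi m/\nu$ for all large $N$, where $C>0$ is an absolute constant.*

The proof is in Appendix D. The arrays of Theorem 2 satisfy these hypotheses for a fixed $\nu$. In this range of $m$, the optimal atom number for constant drives with polynomial resources is therefore $\Theta(m)$.

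## IV. Combinatorial optimization problems

Reference [7] uses the probability $P_{\rm MIS}$ of measuring a maximum independent set as its figure of merit. It notes that a finite final drive limits this probability and may complicate annealing. In our encoding the physical drives stay strong throughout, and the anneal changes only the $N$ amplitudes of the vertex atoms.

Take $\mu_v(\tau)=\mu_*(2\tau/T-1)$ with $\mu_*=N/(2\epsilon^2)$. Let $\Gamma$ be the smaller of $1$ and the minimal gap of $H_G$ on the independent sets along this sweep. The independent sets are connected by single flips, and the sign change $(-1)^{\sum_vx_v}$ makes all off-diagonal elements nonpositive. Hence $\Gamma>0$ by the Perron–Frobenius theorem.

**Corollary 4.** *For every graph, the array of Theorem 2 with $T=9N^4/(\epsilon^5\Gamma^3)$ ends with $P_{\rm MIS}\ge1-16\epsilon^2$.*

*Proof.* Let $\alpha$ be the size of a maximum independent set. At the end of the sweep, such a set has mean energy $-\mu_*\alpha$, and the flip term has norm at most $N/2$. The final ground state therefore satisfies

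$$
\Big\langle\alpha-\sum_vx_v\Big\rangle\le\frac{N}{2\mu_*}=\epsilon^2 .
$$

Its component outside the maximum independent sets has norm at most $\epsilon$. The same argument at $\tau=0$ shows that the component of $|\emptyset\rangle$ orthogonal to the initial ground state has norm at most $\epsilon$.

For a linear sweep whose endpoints differ in norm by at most $d$, the adiabatic theorem of Ref. [15] bounds the amplitude leaving a nondegenerate ground state by $(2d/\Gamma^2+7d^2/\Gamma^3)/T$. With $d=2\mu_*N=N^2/\epsilon^2$, this is at most $\epsilon$. Equation (5) contributes a fourth $\epsilon$, so the failure amplitude is at most $4\epsilon$. ∎

The gap $\Gamma$ may be exponentially small, and we claim no quantum speedup. The corollary shows that the embedding adds only a polynomial cost to the ideal anneal.

Approximate solutions are preserved as well. For any sweep allowed by Theorem 2 and any $k$, the probability of reading an independent set of size at least $\alpha-k$ is within $\epsilon$ of its ideal value, without postprocessing. In gadget reductions, by contrast, a nearly optimal physical configuration can correspond to a poor solution [6].

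## V. Conclusion and outlook

We have shown that constant local amplitudes and a global detuning realize the ideal blockade model on any graph, with $2N+m$ atoms and all interaction tails included. This extends the proposal of Ref. [7] from disk graphs to all graphs and gives it a many-body error bound. For sparse graphs, it lowers the worst-case atom number of planar embeddings from quadratic to linear, which is optimal.

The price is a set of ancillas, a rotated readout basis, and a wide separation of energy scales. The polynomials in Eq. (6) have high degree, and we have not tried to lower it. Our analysis concerns the closed two-level model and omits decay, atomic motion and calibration errors, so these parameters are not a proposal for present devices. Bounds on local observables, in place of the full state, may allow much milder ones. It also remains open whether all disk graphs admit embeddings with $O(N)$ atoms.

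## Appendix A: Averaging bounds

The following estimates are instances of the integration-by-parts method of Ref. [14].

**Lemma.** *Let $A$ be a constant Hermitian operator and $B(t)$ a Hermitian operator with $\|B(t)\|\le\beta$. Let $\mathcal U$ and $\bar{\mathcal U}$ be the propagators of $A+B$ and $A+\bar B$, with $\bar B$ as follows.*

*(a) If the eigenvalues of $A$ are integer multiples of $\Lambda$, and $\bar B$ is the part of $B$ that commutes with $A$, then*

$$
\|\mathcal U(t)-\bar{\mathcal U}(t)\|\le\frac{\pi}{2\Lambda}\Big(2\beta+2\beta^2t+\int_0^t\|\dot B\|\,dt'\Big).
$$

*(b) Let $P$ project on $\ker A$, and let $Q=1-P$. If the other eigenvalues of $A$ have modulus at least $\Delta$, the block $QBP$ is constant, and $\bar B=PBP+QBQ$, then*

$$
\|\mathcal U(t)-\bar{\mathcal U}(t)\|\le\frac{\beta}{\Delta}\,(2+2\beta t).
$$

*Proof.* In both cases $\|\bar B\|\le\beta$. If $B-\bar B=[A,Y]$, differentiation gives

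$$
\frac{d}{dt}\big[\mathcal U^\dagger(1-Y)\,\bar{\mathcal U}\big]=-\,\mathcal U^\dagger\big(iBY-iY\bar B+\dot Y\big)\bar{\mathcal U}.
$$

Integrating,

$$
\|\mathcal U-\bar{\mathcal U}\|\le(2+2\beta t)\sup\|Y\|+\int_0^t\|\dot Y\|\,dt'.
$$

For (a), put $t_0=2\pi/\Lambda$ and

$$
Y=\frac{i}{t_0}\int_0^{t_0}\Big(t'-\frac{t_0}2\Big)\,e^{iAt'}B(t)\,e^{-iAt'}\,dt'.
$$

This integral divides the component of $B$ at each nonzero frequency by that frequency and removes $\bar B$. Hence $[A,Y]=B-\bar B$. Also $\|Y\|\le\pi\beta/(2\Lambda)$ and $\|\dot Y\|\le\pi\|\dot B\|/(2\Lambda)$.

For (b), take $Y=A^{-1}QBP-PBQA^{-1}$, with the inverse on the range of $Q$. This operator is constant and has norm at most $\beta/\Delta$. ∎

## Appendix B: Error of the embedding

We prove Theorem 2. Equation (6) implies

$$
D\ge N,\qquad \zeta\le M^{-4},\qquad J\ge\max(\mu_*,M/\zeta),\qquad \gamma<\Delta,\qquad \kappa M\le1,\qquad N\gamma\mu_*T\le1 .
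$$

Also $\kappa/2\le c_v\le\kappa$ and $s_v^2\ge1/2$. Each vertex has at least one core ancilla. Therefore $p_a\ge1/M$ for core ancillas, and $\zeta/M\le p_a\le\zeta$ for leaf ancillas.

Two atoms in the same block have $N^{-6}\le V_{ab}\le1$. Every other pair is at distance at least $D$, so it has $V_{ab}\le\zeta^2$. The ancillas and the points $(-D,vD)$ lie in a set of diameter at most $2MD$. Thus $h_{ab}\ge\Delta$ for two ancillas of one channel.

For the same reason, the left side of Eq. (8) is at least $\Delta$ at $z_v=D$. It decreases continuously with $z_v$ and is at most $Mz_v^{-6}/4$. So Eq. (8) has a solution with $D\le z_v\le(M/\gamma)^{1/6}$.

We now make four approximations. Each has error at most $\epsilon/4$ for $t\le T/\gamma$. Multiples of the identity are absorbed into $\varphi$.

**Step 1: separation of the channels.** Write $\mathcal H=H_0+W$, where

$$
H_0=\sum_v\omega_v\sum_{a\in\{v\}\cup\mathcal A_v}\tilde n_a,\qquad
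W=\frac12\sum_a\eta_a\sigma^x_a+\sum_{a<b}V_{ab}n_an_b .
$$

Ancillas of one channel lie in different blocks, so they have $|e_a|\le M\zeta^{3/2}/4\le1$. Vertex atoms have $|e_v|\le\gamma\mu_*\le1$. It follows that $|\eta_a|\le\sqrt2(1+\kappa M)\le3$. The amplitudes are therefore positive and polynomially bounded. Moreover,

$$
\|W\|\le2M^2,\qquad \int\|\dot W\|\,dt\le N\gamma\mu_*T\le1 .
$$

Part (a) of the lemma replaces $W$ by its commuting part $\bar W$, with error at most

$$
\frac{\pi}{2\Lambda}\Big(4M^2+\frac{8M^4T}{\gamma}+1\Big)\le\frac{21M^4T}{\gamma\Lambda}=\frac\epsilon4 .
$$

By Eqs. (2), (3) and (9),

$$
\bar W=\sum_ae_a\tilde n_a+\sum_{\substack{a<b\\ \text{same channel}}}h_{ab}\big(\tilde\sigma_a^+\tilde\sigma_b^-+\tilde\sigma_a^-\tilde\sigma_b^+\big)+\sum_{a<b}c_ac_bV_{ab}\,\tilde n_a\tilde n_b .
$$

This operator conserves the number of dressed excitations in every channel. From now on we work in the sector with one excitation per channel, where $H_0$ is a constant.

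**Step 2: projection on the logical states.** Let $A_v$ consist of the energies $e_a$ of the ancillas in $\mathcal A_v$ and the exchange among them. It annihilates $|v\rangle$. For $f=\sum_{a\in\mathcal A_v}f_a|a\rangle$, put $y_a=f_a/\sqrt{p_a}$. Equation (9) gives

$$
\begin{aligned}
-\langle f|A_v|f\rangle&=\sum_{a<b}h_{ab}\sqrt{p_ap_b}\,|y_a-y_b|^2\\
&\ge\Delta\sum_{a<b}p_ap_b\,|y_a-y_b|^2
=\Delta\Big(\|f\|^2-\Big|\sum_a\sqrt{p_a}\,f_a\Big|^2\Big).
\end{aligned}
$$

So the kernel of $A_v$ is spanned by the two states of Eq. (7), and its other eigenvalues are at most $-\Delta$. The sum $A=\sum_vA_v$ has kernel projector $P=\mathcal E\mathcal E^\dagger$ and the same gap bound.

The remainder $B=\bar W-A$ has three parts:

- The vertex-atom energies have total norm at most $N\gamma\mu_*$.
- The exchange with a vertex atom has norm at most $\sum_ah_{va}\le(\gamma/2)\sqrt{M/\zeta}\le\gamma J$ per channel, by Eq. (8).
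- The blockade term has norm at most $\kappa^2N^2/2$, since exactly $N$ atoms are excited.

Hence $\|B\|\le3\gamma JN^2$. The only time dependence is in the terms $\gamma\mu_v\tilde n_v$, which commute with $P$. Part (b) of the lemma replaces the evolution on the range of $P$ by that of $PBP$, with error at most

$$
\frac{3\gamma JN^2}{\Delta}\,(2+6JN^2T)\le\frac{24\gamma J^2N^4T}{\Delta}=\frac\epsilon4 .
$$

**Step 3: removal of unwanted couplings.** Equation (7) gives $\tilde n_v\mathcal E=\mathcal E(1-x_v)$, which justifies the readout. It also gives $\mathcal E^\dagger\tilde n_a\mathcal E=p_ax_v$ for $a\in\mathcal A_v$. These expectations factorize across channels, and two atoms of one channel are never both excited. Using Eq. (8),

$$
\mathcal E^\dagger B\,\mathcal E=\gamma\Big[\frac12\sum_vX_v-\sum_v\mu_vx_v\Big]+\sum_{uv\in E}U_{uv}\,x_ux_v+R .
$$

Here $U_{uv}$ is the sum of $c_uc_vp_ap_bV_{ab}$ over pairs $a\in\mathcal A_u$, $b\in\mathcal A_v$ that share a block and are not both leaves. By the definition of a split cover, such a pair exists exactly when $uv\in E$. Therefore

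$$
U_{uv}\ge\frac{\kappa^2}{4}\cdot\frac{\zeta}{M^2}\cdot\frac1{N^6}=\gamma U_0 .
$$

The operator $R$ collects all other pairs of atoms. Two leaves in one block have $p_ap_b\le\zeta^2$, and every remaining pair has $V_{ab}\le\zeta^2$. Thus $\|R\|\le\kappa^2\zeta^2M^2$. Dropping $R$ changes the propagator by at most

$$
\|R\|\,T/\gamma\le J\zeta^2M^2T=\epsilon/4 .
$$

**Step 4: projection on the independent sets.** Apply part (b) of the lemma with $A=\sum_{uv\in E}U_{uv}x_ux_v$. Its kernel projector is $\Pi$, and its gap is at least $\gamma U_0$. The remaining terms have norm at most $2\gamma N\mu_*$, and their time-dependent part commutes with $\Pi$. On the range of $\Pi$ the generator becomes $\gamma H_G$, with error at most

$$
\frac{2N\mu_*}{U_0}\,(2+4N\mu_*T)\le\frac{12N^2\mu_*^2T}{U_0}=\frac\epsilon4 .
$$

The four errors add up to Eq. (5). Statements 1–3 follow from Eqs. (6), (7) and (9), together with the bounds on $z_v$ and $\eta_a$. ∎

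## Appendix C: Split covers of disk graphs

*Planar graphs and bounded ply.* Planar graphs have $m\le3N$. For ply $k$, consider the smallest disk, of radius $r$. Each of its neighbors contains a disk of radius $r$ that meets it, and all these disks lie within distance $3r$ of its center. Comparing areas shows that it has fewer than $9k$ neighbors. Removing it and repeating gives $m\le9kN$. In both cases we use $M=2N+m$.

*Margin $\theta$.* Assign level $\ell$ to the disks with radius in $[2^\ell,2^{\ell+1})$. For each level, tile the plane with squares of diameter $\theta2^\ell$. Every square met by a disk of level $\ell$ defines a block. Its core consists of the disks of level $\ell$ that meet the square, and its leaves are the disks of lower level that meet it.

A core disk and any other member have centers at distance at most

$$
r_u+r_v+\theta2^\ell\le(1+\theta)(r_u+r_v),
$$

so they are adjacent. Every edge is covered at the level of its larger disk, by a square containing a common point of the two disks. A disk of level at most $\ell$ meets $O(\theta^{-2})$ squares of level $\ell$. There are at most $1+\log_2\rho$ levels, so $S=O(\theta^{-2}N\log2\rho)$.

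*All disk graphs.* We use a theorem of Do [16]. Consider a bipartite graph on two sets of $N$ points in $\mathbb R^3$, with adjacency given by a bounded number of polynomial inequalities of bounded degree. Then its edge set is a union of complete bipartite graphs $F_i\times F_i'$ with

$$
\sum_i(|F_i|+|F_i'|)=O(N^{3/2+\xi})
$$

for every fixed $\xi>0$. After enlarging the closed disks slightly, we may assume that they are distinct. We apply the theorem to two copies of the set of disks, with the relation "distinct and intersecting".

Fix $i$ and let $u$ be the smallest disk in $F_i\cup F_i'$, say $u\in F_i$. Divide $F_i'$ into six parts by sectors of angle $60^\circ$ around the center of $u$. Two disks $v,w$ in one part have centers no farther apart than the larger of their distances to the center of $u$. That distance is at most $r_u+\max(r_v,r_w)\le r_v+r_w$, so each part is a clique.

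Use each nonempty part as a core, with $F_i$ as its leaves. This covers $F_i\times F_i'$ at cost at most $6|F_i|+|F_i'|$. Adding $N$ singleton cores gives $S=O(N^{3/2+\xi})$.

## Appendix D: Lower bounds

*Proof of Proposition 1.* The graph contains an induced path $i$–$j$–$k$. Suppose there is a sequence of arrays whose errors tend to zero. Rescale time so that $\gamma=1$, and let $w=\sum_v|\Omega_v|$.

Energy conservation gives $\|\mathcal H\psi(\tau)\|=\|\mathcal H\psi(0)\|\le w/2$, and the drive term has norm $w/2$. So the diagonal part $\mathcal H_d$ obeys $\|\mathcal H_d\psi(\tau)\|\le w$. A configuration observed with probability $p$ therefore has diagonal energy at most $w/\sqrt p$ in modulus.

At a fixed small time, the ideal model gives positive probability to every singleton and to $\{i,k\}$. Hence all detunings and $V_{ik}$ are $O(w)$. By the triangle inequality, one of $r_{ij},r_{jk}$ is at least $r_{ik}/2$. Along a subsequence we may thus assume $V_{ij}\le64V_{ik}=O(w)$.

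Pass to a further subsequence on which $w$ and all coefficients of $\mathcal H/w$ converge, allowing infinite limits for $w$ and the couplings. By part (b) of the lemma, the evolution in the time variable $w\tau$ converges uniformly on bounded intervals. In the limit, infinite couplings become hard constraints. The pair $i,j$ is not one of them. There are three cases.

- If $w\to0$, the atoms remain in their ground states, unlike the ideal model.
- If $w\to\infty$, they leave the ground state with probability bounded away from zero at times $\tau\to0$, again unlike the ideal model.
- Otherwise the limit reproduces the ideal statistics on $[0,1]$. The terms of order $\tau^2$ force $|\Omega_v|=1$ for all $v$. Then $\{i,j\}$ has probability $(\tau/2)^4+O(\tau^5)$, although $ij$ is an edge.

Each case is a contradiction. ∎

*Proof of Theorem 3.* Consider the ideal model at $\tau=N^{-2}$. The configuration $\{u,v\}$ has amplitude zero if $uv$ is an edge. Otherwise its second-order amplitude is $-\tau^2/4$, and the odd orders vanish. Since $\tau\|H_G\|\le1/(2N)$, the remaining orders sum to at most $N^{-4}/192$ in modulus. The probability is then at least $N^{-8}/25$. Consequently, the arrays for two different graphs produce readout distributions at distance at least $N^{-8}/50$.

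We may assume $M\le N^2$. Label the atoms so that vertex $v$ is read from atom $v$. An experiment is specified by its measurement time and by eight numbers per atom: two coordinates, an amplitude, a detuning, and two angles each for preparation and readout.

For distances of at least $1$, the function $r^{-6}$ has Lipschitz constant $6$. Also $\|\mathcal H\|=O(M^2N^\nu)$, and the measurement time is at most $N^\nu$. Two experiments whose parameters differ by at most $\ell$ therefore have readout distributions within $O(M^2N^\nu\ell)$ of each other.

Divide the parameter space into cubes of side $\ell=N^{-\nu-13}$. For large $N$, no cube contains the experiments of two different graphs. There are $N^{O(\nu M)}$ cubes, while the number of graphs is

$$
\binom{N(N-1)/2}{m}\ge\Big(\frac{N^\xi}{4}\Big)^m .
$$

Taking logarithms gives $M\ge C\xi m/\nu$. ∎
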